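# Toda field theories without quadratures: a complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every complex simple Lie algebra we determine how many quadratures are needed to write the general solution of the Toda field theory. In types $A,B,C,D,E_6,E_7$ none is needed. In types $G_2,F_4,E_8$ one quadrature in each independent variable is necessary and sufficient. In these three types every quadrature-free solution formula, with any number of arbitrary functions, produces only conformal transforms of a single solution. This extends Hilbert's theorem on the equation $z'=(p'')^2$ from $G_2$ to $F_4$ and $E_8$.

## 1. Introduction

Let $\mathfrak g$ be a complex simple Lie algebra of rank $r$, with simple roots $\alpha_i$ in Bourbaki's numbering, Chevalley generators $e_i,h_i,f_i$, and Cartan matrix $A=(a_{ij})$, where $a_{ij}=\alpha_i(h_j)$. The Toda field theory of $\mathfrak g$ is the system

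$$u_{i,xy}=-e^{\rho_i},\qquad \rho_i=\sum_j a_{ij}u_j,\qquad 1\le i\le r. \tag{T}$$

We work with holomorphic germs and describe a solution by either $u$ or $\rho$. The system is conformally invariant: if $\rho$ is a solution, so is $\rho_i(X(x),Y(y))+\log(X'Y')$.

For $\mathfrak{sl}_2$, Liouville's formula $e^{2u}=p'(x)q'(y)/(1+pq)^2$ contains arbitrary functions and their derivatives, but no integrals. We decide for which $\mathfrak g$ such a formula exists.

### Previous results

*Solutions by iterated integrals.* Leznov [L] wrote the solutions for the classical types in terms of iterated integrals of arbitrary functions. The main theorems of Nie [N1] prove these formulas in types $A$, $B$, $C$. For arbitrary $\mathfrak g$, the Leznov–Saveliev formula [LS1, LS2] expresses all solutions through two integral curves of the standard distribution on the flag manifold; see also [N2]. Evaluated directly, it takes one quadrature per positive root in each variable, which is 120 for $E_8$.

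*Solutions without quadratures.* In type $A$ these are given by the classical Wronskian formula. Type $B_2$ is solved in closed form in [AFV, Example 6.6]. Ferreira, Simões and Wood [FSW] parametrize without integration the harmonic maps of finite uniton number into $O(n)$, including the totally isotropic curves relevant here. They report that Oliver has adapted the method to the symplectic group, and remark that it does not seem easy to extend it to general compact Lie groups.

*Impossibility.* Hilbert [H] proved that $z'=(p'')^2$ has no quadrature-free general solution. Cartan [C] settled the question for all distributions of rank two; see also [MR]. This covers $G_2$. It does not apply to $F_4$ and $E_8$, whose standard distributions have ranks 4 and 8. In higher rank the question is Monge's problem, closely related to differential flatness in control theory. No effective general criterion is known for it; see [AP] for the difficulties that arise already in low dimension.

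### Results

Let $\mathcal J_x$ be the jet space with coordinates $x$ and $p_\nu^{(l)}$, where $l\ge0$ and $\nu$ runs over a finite, possibly empty, set. Its total derivative is

$$D_x=\frac{\partial}{\partial x}+\sum_{\nu,l}p_\nu^{(l+1)}\frac{\partial}{\partial p_\nu^{(l)}}.$$

Define $\mathcal J_y$ and $D_y$ in the same way, using any finite number of functions $q_\mu(y)$. A *function* on a jet space is a holomorphic germ, at a fixed base point, that depends on finitely many coordinates.

A **quadrature-free formula** is an $r$-tuple $U$ of functions on $\mathcal J_x\times\mathcal J_y$ such that

$$D_xD_yU_i=-e^{R_i},\qquad R=AU.$$

Equivalently, substituting arbitrary functions $p(x)$, $q(y)$ into $U$ gives a solution of (T).

In Section 3 we define a nonzero differential polynomial $\Delta$ in $r$ functions of one variable. Call a solution germ at $(x_0,y_0)$ **generic** if $\Delta$ is nonzero on $(e^{\rho_i(\cdot,y_0)})_i$ at $x_0$, and on $(e^{\rho_i(x_0,\cdot)})_i$ at $y_0$.

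**Theorem A.** *The explicit recursion of Section 3 has the following properties.*

1. *In types $A_r,B_r,C_r,D_r,E_6,E_7$ it gives a quadrature-free formula. The $e^{\rho_i}$ are rational functions of $p_1(x),\dots,p_r(x)$, $q_1(y),\dots,q_r(y)$ and finitely many of their derivatives. Every generic solution arises from holomorphic $p,q$.*
2. *In types $G_2,F_4,E_8$ the same holds when the rational functions are given two further scalar arguments*
$$z=\int Q(p,p',\dots)\,dx,\qquad \tilde z=\int Q(q,q',\dots)\,dy,$$
*where $Q$ is an explicit rational function.*
3. *Every non-generic solution is obtained from the same recursion with possibly smaller Wronskians, meromorphic $p,q$, and finitely many constants. No further quadrature is needed.*

**Theorem B.** *Let $\mathfrak g$ be of type $G_2$, $F_4$ or $E_8$. Every quadrature-free formula has the form*

$$R_i=\rho^0_i(X,Y)+\log(D_xX\cdot D_yY),$$

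*where $\rho^0$ is one fixed solution of (T), $X$ is a function on $\mathcal J_x$, and $Y$ is a function on $\mathcal J_y$.*

The restriction $u(\cdot,y_0)$ of a solution can be prescribed arbitrarily (Lemma 1). A minimal requirement on a *general* solution is therefore that, for every $K$, the $K$-jets of these restrictions at $x_0$ do not form a null set in $\mathbb C^{r(K+1)}$. The formulas of Theorem A meet this requirement. The next result says that neither quadrature in Theorem A(2) can be removed, whatever operations are allowed in the other variable.

**Corollary C.** *Let $\mathfrak g$ be of type $G_2$, $F_4$ or $E_8$. Let $U$ be holomorphic on $\Omega_1\times\Omega_2$, where $\Omega_1$ is an open set of $k$-jets and $\Omega_2\subset\mathbb C^m$ is open. Let $\mathcal G$ be any set of holomorphic germs $\zeta:(\mathbb C,y_0)\to\Omega_2$. Suppose that*

$$u=U\big(x,p(x),\dots,p^{(k)}(x);\zeta(y)\big)$$

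*solves (T) for all $\zeta\in\mathcal G$ and all $p$ with $k$-jets in $\Omega_1$. Then for $K>m$ the $K$-jets at $x_0$ of the functions $u(\cdot,y_0)$ form a null set.*

Since $G_2,F_4,E_8$ are exactly the types with $\det A=1$, we obtain:

> **The Toda field theory has a quadrature-free general solution if and only if $\det A\neq1$. If $\det A=1$, exactly one quadrature in each variable is needed.**

**What is new.** To our knowledge, Theorem A is new for $E_6,E_7,E_8,F_4$, and Theorem B and Corollary C are new for $F_4$ and $E_8$. The same is true of the obstruction in Proposition 5, which applies to all graded nilpotent groups. For the classical types and for $G_2$, our proofs give a uniform treatment of results that are in substance contained in the work cited above.

## 2. Two standard facts

Grade $\mathfrak g=\bigoplus_j\mathfrak g_j$ by height, and put $\mathfrak n_j=\mathfrak g_j$ for $j\ge1$ and $\mathfrak n=\bigoplus_{j\ge1}\mathfrak n_j$. Let $G$ be the simply connected group and $N=\exp\mathfrak n$. Let $g\mapsto g^{\mathsf T}$ be the anti-automorphism that exchanges $e_i$ with $f_i$ and fixes $h_i$. A curve $n(x)$ in $N$ is **horizontal**, with **speeds** $\phi_i$, if

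$$n^{-1}n'=\sum_i\phi_ie_i.$$

Write an element of the big cell as $g=g_+e^wg_-$, with $g_+\in N$, $g_-\in N^{\mathsf T}$ and $w=\sum w_ih_i$. Then $\tau_i(g)=e^{-w_i}$ is the lowest-weight diagonal matrix coefficient of a fundamental representation. It is a regular function on $G$, and the big cell is the set where all $\tau_i\ne0$.

The following two lemmas are known. We include proofs to fix the conventions.

**Lemma 1** (Leznov–Saveliev). *Let $n(x)$ and $\tilde n(y)$ be horizontal, with speeds $\phi_i(x)$ and $\psi_i(y)$. Then*

$$e^{\rho_i}=\phi_i\psi_i\prod_j\tau_j\big(\tilde n^{\mathsf T}n\big)^{-a_{ij}} \tag{1}$$

*defines a solution of (T) wherever all $\phi_i,\psi_i,\tau_i$ are nonzero. Every solution germ at $(x_0,y_0)$ arises in this way, with*

$$\phi_i=e^{\rho_i(x,y_0)},\qquad \psi_i=e^{\rho_i(x_0,y)-\rho_i(x_0,y_0)},\qquad n(x_0)=\tilde n(y_0)=1. \tag{2}$$

*Proof.* Put $g=\tilde n^{\mathsf T}n=g_+e^wg_-$, and let $\sum b_if_i$ be the degree $-1$ part of $\log g_-$. Since $g^{-1}g_x=\sum\phi_ie_i$ and $g_yg^{-1}=\sum\psi_if_i$, we have

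$$\operatorname{Ad}(g_-)\sum\phi_ie_i=\operatorname{Ad}(e^{-w})(g_+^{-1}\partial_xg_+)+w_x+(\partial_xg_-)g_-^{-1},$$

$$\operatorname{Ad}(g_+^{-1})\sum\psi_if_i=g_+^{-1}\partial_yg_++w_y+\operatorname{Ad}(e^{w})\big((\partial_yg_-)g_-^{-1}\big).$$

Degree $0$ of the first identity gives $w_{i,x}=-b_i\phi_i$. Degree $-1$ of the second gives $b_{i,y}=\psi_ie^{\alpha_i(w)}$. Hence $w_{i,xy}=-\phi_i\psi_ie^{\alpha_i(w)}=-e^{\rho_i}$. Since $\rho_i=\alpha_i(w)+\log\phi_i+\log\psi_i$, we have $u_{i,xy}=w_{i,xy}$, which proves (T).

With the choice (2), all $\tau_j$ equal $1$ on the lines $x=x_0$ and $y=y_0$. So, for a suitable choice of logarithms, (1) agrees with the given solution on these lines. Equation (T) then determines all mixed Taylor coefficients. ∎

**Lemma 2** (Drinfeld–Sokolov gauge; see [DS, N2]). *There is an $N$-valued polynomial $M$ in $u_y,u_{yy},\dots$ such that, on solutions of (T),*

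$$M^{-1}\partial_xM=\sum_ie^{\rho_i}e_i,\qquad \log M\equiv-\sum_iu_{i,y}e_i\pmod{\mathfrak n_{\ge2}}.$$

*The same holds for a quadrature-free formula, with $D_x,D_y$ in place of $\partial_x,\partial_y$.*

*Proof.* Put $f=\sum f_i$, $\mathbf u=\sum u_ih_i$ and $\Lambda=\sum e^{\rho_i}e_i$. Then (T) is equivalent to

$$[\partial_x+\Lambda,\ \partial_y-f-\mathbf u_y]=0.$$

The element $f$ belongs to a principal $\mathfrak{sl}_2$-triple, so $\operatorname{ad}f$ is injective on $\mathfrak n$. For $j\geq 0$ choose a decomposition $\mathfrak g_j=[f,\mathfrak g_{j+1}]\oplus\mathfrak s_j$. Here $\mathfrak s_0=0$.

For $M=\exp(\mu_1+\mu_2+\cdots)$ with $\mu_j\in\mathfrak n_j$, write

$$M(\partial_y-f-\mathbf u_y)M^{-1}=\partial_y-f-\sigma.$$

The degree $j$ part $\sigma_j$ equals $[\mu_{j+1},f]$ plus a polynomial in $\mathbf u_y,\mu_1,\dots,\mu_j$ and their $y$-derivatives. So the conditions $\sigma_j\in\mathfrak s_j$ determine the $\mu_j$ recursively as differential polynomials. The first is $\mu_1=-\sum u_{i,y}e_i$.

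Now write $M(\partial_x+\Lambda)M^{-1}=\partial_x+b$, with $b\in\mathfrak n$. The commutation relation becomes $[f,b]=\sigma_x+b_y+[b,\sigma]$. If $b_j$ were the lowest nonzero component of $b$, then $[f,b_j]=\partial_x\sigma_{j-1}\in\mathfrak s_{j-1}$, which forces $b_j=0$. So $b=0$, that is, $M^{-1}\partial_xM=\Lambda$.

The argument uses only that $\partial_x$ and $\partial_y$ are commuting derivations, so it also applies to $D_x$ and $D_y$. ∎

## 3. The construction

By Lemma 1 it suffices to parametrize horizontal curves. We add one simple root at a time. An induction on the size of the group is also used in [FSW].

### 3.1. Integration by differentiation

The next lemma is the classical device of Lagrange's adjoint equation.

Let $v(x)\not\equiv0$ be a meromorphic germ with values in a finite-dimensional space. Let $V(v)$ be the span of its values, and let $d=\dim V(v)$. By the Wronskian criterion, $v,v',\dots,v^{(d-1)}$ are linearly independent over the meromorphic germs. Define a $V(v)^*$-valued germ $\lambda$ by

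$$\lambda(v^{(j)})=\delta_{j,d-1},\qquad 0\le j\le d-1.$$

**Lemma 3.** *For each meromorphic germ $p$, the linear system*

$$\lambda^{(i)}(Z)=p^{(i)},\qquad 0\le i\le d-1, \tag{3}$$

*has a unique $V(v)$-valued solution $Z=\mathcal Z(v;p)$. It satisfies*

$$Z'=\phi v,\qquad \phi=(-1)^{d-1}\big(p^{(d)}-\lambda^{(d)}(Z)\big). \tag{4}$$

*Conversely, if $Z$ is $V(v)$-valued and $Z'$ is a multiple of $v$, then $Z=\mathcal Z(v;p)$ with $p=\lambda(Z)$.*

*Proof.* Differentiating the definition of $\lambda$ repeatedly gives $\lambda^{(i)}(v^{(j)})=0$ for $i+j<d-1$, and $\lambda^{(i)}(v^{(j)})=(-1)^i$ for $i+j=d-1$. Thus $\lambda,\dots,\lambda^{(d-1)}$ form a basis, and $v$ spans the common kernel of $\lambda,\dots,\lambda^{(d-2)}$.

Differentiating (3) gives $\lambda^{(i)}(Z')=0$ for $i\le d-2$, and $\lambda^{(d-1)}(Z')=p^{(d)}-\lambda^{(d)}(Z)$. This is (4).

Conversely, if $Z'$ is a multiple of $v$, then $(\lambda^{(i)}(Z))'=\lambda^{(i+1)}(Z)$ for $i\le d-2$. This gives (3) with $p=\lambda(Z)$. ∎

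Only the Wronskian of $v$ occurs in denominators. If $Z$ takes values in the whole ambient space and $Z'=\phi v$, then $Z$ is constant modulo $V(v)$. In that case $Z$ is a constant vector plus some $\mathcal Z(v;p)$.

### 3.2. The recursion

Order the nodes of the Dynkin diagram as $i_1,\dots,i_r$ according to the table below. Put $I_k=\{i_1,\dots,i_k\}$, and let $\mathfrak n^{(k)}$ be the subalgebra generated by the $e_i$ with $i\in I_k$. Let $V_k\subset\mathfrak n^{(k)}$ be the sum of the root spaces whose roots contain $\alpha_{i_k}$ with coefficient $1$, and put $d_k=\dim V_k$.

| Type | $i_1,\dots,i_r$ | Types of $I_1,\dots,I_r$ | $d_1,\dots,d_r$ |
|---|---|---|---|
| $A_r$ | $1,\dots,r$ | $A_1,\dots,A_r$ | $1,\dots,r$ |
| $B_r$ | $r,\dots,1$ | $A_1,B_2,\dots,B_r$ | $1,3,\dots,2r-1$ |
| $C_r$ | $1,\dots,r$ | $A_1,\dots,A_{r-1},C_r$ | $1,\dots,r-1,\ r(r+1)/2$ |
| $D_r$ | $1,\dots,r$ | $A_1,\dots,A_{r-1},D_r$ | $1,\dots,r-1,\ r(r-1)/2$ |
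| $E_r$ | $1,3,4,2,5,\dots,r$ | $A_1,\dots,A_4,D_5,E_6,\dots,E_r$ | first $r$ of $1,2,3,4,10,16,27,56$ |
| $F_4$ | $4,3,2,1$ | $A_1,A_2,C_3,F_4$ | $1,2,6,14$ |
| $G_2$ | $1,2$ | $A_1,G_2$ | $1,4$ |

Call the last step for $G_2,F_4,E_8$ *exceptional*. We use two facts from the root tables [B].

* At every non-exceptional step, $\alpha_{i_k}$ has coefficient $1$ in the highest root of $I_k$. Hence $\mathfrak n^{(k)}=\mathfrak n^{(k-1)}\ltimes V_k$, and $V_k$ is abelian.
* At an exceptional step, $\alpha_{i_r}$ has coefficient $2$ in the highest root $\theta$, and at most $1$ in every other root. Hence $\mathfrak n=\mathfrak n^{(r-1)}\ltimes(V_r\oplus\mathbb Ce_\theta)$, where $e_\theta$ is central and $[V_r,V_r]\subset\mathbb Ce_\theta$.

Given functions $p_1,\dots,p_r$, put $n_0=1$ and define

$$\boxed{\ v_k=\operatorname{Ad}(n_{k-1})e_{i_k},\qquad Z_k=\mathcal Z(v_k;p_k),\qquad n_k=\exp(Z_k)\,n_{k-1}.\ } \tag{5}$$

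At an exceptional step, replace the last equation by

$$n_r=\exp(Z_r+ze_\theta)\,n_{r-1},\qquad z'\,e_\theta=\tfrac12[Z_r,Z_r']. \tag{6}$$

### 3.3. The Wronskians

Let $\mathcal F$ be the field of rational functions in indeterminates $\phi_i^{(l)}$, for $i\in I_{k-1}$ and $l\ge0$, with the derivation $\partial\phi_i^{(l)}=\phi_i^{(l+1)}$. On $\mathcal F\otimes V_k$ put $\nabla=\partial+\sum_{i\in I_{k-1}}\phi_i\operatorname{ad}e_i$. Using a basis of $V_k$, define

$$\Delta_k=\det\big(e_{i_k},\nabla e_{i_k},\dots,\nabla^{d_k-1}e_{i_k}\big),\qquad \Delta=\Delta_1\cdots\Delta_r.$$

If $n_{k-1}$ is horizontal with speeds $\phi_i$, then $v_k^{(j)}=\operatorname{Ad}(n_{k-1})\nabla^je_{i_k}$. Since $\operatorname{Ad}(n_{k-1})$ is unipotent, the Wronskian of $v_k$ in $V_k$ equals $\Delta_k(\phi)$.

Conjugating $\nabla$ by the maximal torus shows that rescaling the $\phi_i$ by nonzero constants multiplies $\Delta_k$ by a nonzero constant.

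**Lemma 4.** *Each $\Delta_k$ is a nonzero differential polynomial.*

*Proof.* Let $W$ be the $\mathcal F$-span of all the $\nabla^je_{i_k}$. It is $\nabla$-stable. Choose a decomposition $V_k=V'\oplus V''$ over $\mathbb C$ such that $W$ is the graph of some $T\in\mathcal F\otimes\operatorname{Hom}(V',V'')$. Write $\operatorname{ad}e_i$ in blocks $E_i^{11},E_i^{12},E_i^{21},E_i^{22}$. Stability of $W$ means that

$$\partial T=\sum_i\phi_i\,\Gamma_i(T),\qquad \Gamma_i(T)=TE_i^{11}+TE_i^{12}T-E_i^{21}-E_i^{22}T.$$

Suppose $T$ is not constant, and let $l\ge0$ be the highest order of an indeterminate on which it depends. Then the left side depends on an indeterminate of order $l+1$, and the right side does not. This is impossible, so $T$ is constant and every $\Gamma_i(T)=0$.

Thus $W=\mathcal F\otimes W_0$, where $W_0\subset V_k$ contains $e_{i_k}$ and is stable under $\operatorname{ad}e_i$ for $i\in I_{k-1}$. These operators generate $V_k$ from $e_{i_k}$, because $\mathfrak n^{(k)}$ is generated by its simple root vectors. So $W_0=V_k$.

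Finally, if some $\nabla^je_{i_k}$ lies in the span of its predecessors, that span is $\nabla$-stable and equals $W$. Hence the first $d_k$ of these vectors are independent. ∎

### 3.4. Proof of Theorem A

At a non-exceptional step, any curve in $\exp\mathfrak n^{(k)}$ factors uniquely as $n_k=\exp(Z_k)n_{k-1}$, with $Z_k\in V_k$ and $n_{k-1}\in\exp\mathfrak n^{(k-1)}$. Then

$$n_k^{-1}n_k'=\operatorname{Ad}(n_{k-1}^{-1})Z_k'+n_{k-1}^{-1}n_{k-1}'.$$

So $n_k$ is horizontal if and only if $n_{k-1}$ is horizontal and

$$Z_k'=\phi_{i_k}v_k \tag{7}$$

for some function $\phi_{i_k}$, which is then the new speed.

At an exceptional step we factor $n_r=\exp(Z_r+ze_\theta)n_{r-1}$. In the computation above, $Z_r'$ is then replaced by $Z_r'+z'e_\theta-\frac12[Z_r,Z_r']$. So the conditions are (7) and the equation for $z$ in (6).

By Lemma 3, the recursion therefore produces horizontal curves, with speeds given by (4).

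Conversely, let $n$ be a holomorphic horizontal germ with $\Delta(\phi)(x_0)\ne0$, and factor it as above. Each $v_k$ has nonzero Wronskian in $V_k$ at $x_0$. So $V(v_k)=V_k$, and the corresponding covector $\lambda_k$ is holomorphic. By Lemma 3, $n$ is produced by the holomorphic functions $p_k=\lambda_k(Z_k)$, together with a suitable primitive $z$ in the exceptional case.

Such germs exist by Lemma 4, since the speeds of a horizontal curve can be prescribed freely. Now run (5) with the jets of $p$ as indeterminates, using the full spaces $V_k$. By induction on $k$, the Wronskians by which we divide are nonzero rational functions, because they are nonzero at the jet of the functions $p$ just found. Hence the $Z_k$ and the speeds are rational functions of the jets of $p$. So is the function $Q$ defined by $Qe_\theta=\frac12[Z_r,Z_r']$. The speeds are not identically zero, by (4).

Build $\tilde n(y)$ from $q$ in the same way, and substitute $n$ and $\tilde n$ into (1). The exponential map of $N$ and the functions $\tau_j$ are polynomial, so the $e^{\rho_i}$ are rational in the stated arguments. By Lemma 1 they define a solution. For a generic solution, the speeds (2) satisfy $\Delta(\phi)(x_0)\ne0$ and $\Delta(\psi)(y_0)\ne0$, so the formula produces it. This proves parts 1 and 2.

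For an arbitrary solution, the curves given by (2) still satisfy (7). By the remark after Lemma 3, $Z_k$ is a constant vector plus $\mathcal Z(v_k;p_k)$, where $\mathcal Z$ is computed in $V(v_k)$ and $p_k$ is meromorphic. This proves part 3. ∎

**Example.** For $G_2$ take $p_1=x$. Then $v_2=\exp(x\operatorname{ad}e_1)e_2$, and (4) gives $\phi_2=-p_2''''$. The bracket $[Z_2,v_2]$ is a constant multiple of $\lambda_2(Z_2)e_\theta=p_2e_\theta$. So $z$ is a multiple of $\int p_2\,p_2''''\,dx$. After integration by parts, this is Hilbert's integral $\int(p_2'')^2dx$.

## 4. An obstruction on graded nilpotent groups

In this section $\mathfrak n=\mathfrak n_1\oplus\mathfrak n_2\oplus\cdots$ is any finite-dimensional graded Lie algebra, and $N$ is its simply connected group. Call a pair $(\Lambda,\xi)$ of elements of $\mathfrak n_1$ **admissible** if

$$\big[\xi,(\operatorname{ad}\Lambda)^j\xi\big]=0\qquad\text{for all } j\ge0.$$

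Call $\Lambda\neq0$ **rigid** if $(\Lambda,\xi)$ is admissible only for $\xi\in\mathbb C\Lambda$. In particular, if $\Lambda$ is rigid and $\xi\in\mathfrak n_1$ commutes with $\Lambda$, then $\xi\in\mathbb C\Lambda$.

The idea of examining the highest derivative in a hypothetical formula is Hilbert's [H]. It also underlies the ruled-manifold criterion of Sluis and Rouchon [S, R]. Here we use the grading to compare the highest derivative with all the lower ones.

**Proposition 5.** *Let $P$ be an $N$-valued function on $\mathcal J_x$, possibly depending holomorphically on further parameters. Suppose that all values of $\Lambda=P^{-1}D_xP$ are rigid elements of $\mathfrak n_1$. Then*

$$P^{-1}d_xP=\Lambda\,\omega$$

*for a scalar $1$-form $\omega$ with $\omega(D_x)=1$. Here $d_x$ is the exterior derivative along $\mathcal J_x$.*

*Proof.* Fix $\nu$, and put $\partial_l=\partial/\partial p_\nu^{(l)}$ and $\xi_l=P^{-1}\partial_lP$. For $l<0$ put $\partial_l=0$ and $\xi_l=0$. We have $[\partial_l,D_x]=\partial_{l-1}$ and $[\partial_l,\partial_m]=0$. So the Maurer–Cartan equation gives, for all integers $l,m$,

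$$\xi_{l-1}=\partial_l\Lambda-D_x\xi_l-[\Lambda,\xi_l], \tag{8}$$

$$[\xi_l,\xi_m]=\partial_m\xi_l-\partial_l\xi_m. \tag{9}$$

We claim that every $\xi_l$ is a multiple of $\Lambda$. This is clear if they all vanish. Otherwise let $k$ be the largest index with $\xi_k\not\equiv0$. It exists because $P$ depends on finitely many coordinates.

*The top coefficient.* Equation (8) with $l=k+1$ gives $\xi_k=\partial_{k+1}\Lambda\in\mathfrak n_1$. Induction on $j$, using (8), then gives

$$\xi_{k-j}\equiv(-\operatorname{ad}\Lambda)^j\xi_k\pmod{\mathfrak n_1\oplus\dots\oplus\mathfrak n_j}\qquad(j\ge0).$$

In particular, $\xi_{k-j}$ has components only in degrees at most $j+1$. The same is then true of the right side of (9) for $(l,m)=(k,k-j)$. The component of degree $j+2$ on the left side must therefore vanish:

$$\big[\xi_k,(\operatorname{ad}\Lambda)^j\xi_k\big]=0.$$

Thus $(\Lambda,\xi_k)$ is admissible at every point. By rigidity, $\xi_k=\kappa\Lambda$ for a function $\kappa\not\equiv0$.

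*The lower coefficients.* Suppose $\xi_{l+1}$ is a multiple of $\Lambda$. Then $[\Lambda,\xi_{l+1}]=0$, and (8) shows that $\xi_l\in\mathfrak n_1$. In (9) for the pair $(k,l)$, the left side now lies in $\mathfrak n_2$ and the right side in $\mathfrak n_1$. Hence $\kappa[\Lambda,\xi_l]=0$, and so $[\Lambda,\xi_l]=0$. By rigidity, $\xi_l$ is a multiple of $\Lambda$. The claim follows by downward induction.

The claim holds for every $\nu$. Therefore

$$P^{-1}\frac{\partial P}{\partial x}=\Lambda-\sum_{\nu,l}p_\nu^{(l+1)}P^{-1}\frac{\partial P}{\partial p_\nu^{(l)}}$$

is also a multiple of $\Lambda$. So $P^{-1}d_xP=\Lambda\omega$, and evaluating on $D_x$ gives $\omega(D_x)=1$. ∎

Thus, for fixed values of the parameters, $P$ has rank one. All the horizontal curves it produces are reparametrizations of a single curve.

## 5. Rigidity in types $G_2$, $F_4$ and $E_8$

**Proposition 6.** *Let $\mathfrak g$ be of type $G_2$, $F_4$ or $E_8$. Then every $\Lambda=\sum\phi_ie_i$ with all $\phi_i\neq0$ is rigid.*

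*Proof.* Suppose that $(\Lambda,\xi)$ is admissible and that $\xi=\sum\xi^ie_i$ is not a multiple of $\Lambda$.

**Step 1: degeneration.** For any scalar $c$, admissibility gives $(\operatorname{ad}(\Lambda-c\xi))^j\xi=(\operatorname{ad}\Lambda)^j\xi$, by induction on $j$. So $(\Lambda-c\xi,\xi)$ is admissible.

Choose $c$ so that $\mathsf e=\Lambda-c\xi$ has at least one zero coefficient. Let $S$ be the set of nodes at which the coefficient of $\mathsf e$ vanishes, and let $J$ be its complement. Both sets are nonempty, and $\xi^s\ne0$ for $s\in S$.

Choose nonzero numbers $c_s$ for $s\in S$. Apply the torus automorphism that fixes $e_j$ for $j\in J$ and multiplies $e_s$ by $c_s/(\varepsilon\xi^s)$. It fixes $\mathsf e$. Multiply the image of $\xi$ by $\varepsilon$ and let $\varepsilon\to0$. Admissibility is preserved by these operations and is a closed condition. So $(\mathsf e,\sum_{s\in S}c_se_s)$ is admissible. Comparing coefficients of the monomials $c_sc_t$ gives

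$$\big[e_s,(\operatorname{ad}\mathsf e)^me_t\big]+\big[e_t,(\operatorname{ad}\mathsf e)^me_s\big]=0\qquad(s,t\in S,\ m\ge0). \tag{10}$$

**Step 2: highest weight vectors.** Let $\mathfrak l$ be the semisimple subalgebra generated by $e_j,f_j$ for $j\in J$. Let $w_J$ be the longest element of its Weyl group. Write $w_J\alpha_j=-\alpha_{j^*}$, so that $j\mapsto j^*$ is an automorphism of the diagram $J$.

The element $\mathsf e$ lies in a principal $\mathfrak{sl}_2$-triple $(\mathsf e,\mathsf h,\mathsf f)$ of $\mathfrak l$. Here $\mathsf f$ is a combination of the $f_j$, and $\mathsf h$ is the combination of the $h_j$ with $\alpha_j(\mathsf h)=2$ for all $j\in J$. In particular $w_J\mathsf h=-\mathsf h$.

For $s\in S$, the vector $e_s$ is killed by all $f_j$ with $j\in J$. It is therefore the lowest weight vector of an irreducible $\mathfrak l$-submodule of $\mathfrak n$. The highest weight space of this module is the root space $\mathfrak g_{\beta_s}$, where $\beta_s=w_J\alpha_s$.

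Put $m_s=-\alpha_s(\mathsf h)=\beta_s(\mathsf h)$. This is the largest eigenvalue of $\mathsf h$ on the module, and its eigenspace is $\mathfrak g_{\beta_s}$. By the representation theory of $\mathfrak{sl}_2$,

$$(\operatorname{ad}\mathsf e)^{m_s}e_s\ \text{ spans }\ \mathfrak g_{\beta_s},\qquad(\operatorname{ad}\mathsf e)^me_s=0\quad(m>m_s). \tag{11}$$

The difference $\gamma_s=\beta_s-\alpha_s$ is a nonnegative combination of the $\alpha_j$ with $j\in J$. The support of the root $\beta_s$ is connected. Since $\beta_s(h_j)\ge0$ for $j\in J$, no node of $J$ outside this support is adjacent to it. Hence

$$\operatorname{supp}\gamma_s\ \text{ is the union of the components of }J\text{ adjacent to }s. \tag{12}$$

**Step 3: the case $S=\{s\}$.** Taking $t=s$ and $m=m_s$ in (10) gives $[e_s,\mathfrak g_{\beta_s}]=0$. So $\mathfrak g_{\beta_s}$ is killed by every $e_i$, and $\beta_s$ is the highest root. Its coefficient at $\alpha_s$ is $1$. But the highest roots of $G_2,F_4,E_8$ have coefficients

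$$(3,2),\qquad(2,3,4,2),\qquad(2,3,4,6,5,4,3,2).$$

This is a contradiction.

**Step 4: the case $|S|\ge2$.** Let $s\ne t$ be elements of $S$ such that all interior nodes of the path from $s$ to $t$ lie in $J$. We may assume $m_t\ge m_s$.

By (12), $s$ lies outside the support of $\beta_t$ and is adjacent to it. So $\beta_t(h_s)<0$, and $[e_s,\mathfrak g_{\beta_t}]\ne0$. Thus the first term of (10) is nonzero for $m=m_t$. The second term must then be nonzero and lie in the same root space. By (11), this forces $m_s=m_t$ and $\alpha_s+\beta_t=\alpha_t+\beta_s$. In other words, $\gamma_s=\gamma_t$.

Any two elements of $S$ are joined by a chain of such pairs. So $\gamma_s=\gamma$ is independent of $s\in S$.

Each component of $J$ is adjacent to some element of $S$. By (12) it is then adjacent to all of them. The Dynkin diagram has no cycles, so $J$ is connected and each $s\in S$ is an end node of the diagram, with a unique neighbour $s'\in J$.

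For $j\in J$ we have

$$\gamma(h_j)=(w_J\alpha_s)(h_j)-\alpha_s(h_j)=-a_{sj^*}-a_{sj}.$$

This is nonzero exactly when $j\in\{s',(s')^*\}$. Since $\gamma$ does not depend on $s$,

$$t'\in\{s',(s')^*\}\qquad\text{for all }s,t\in S. \tag{13}$$

We now check the three types.

* **$G_2$.** There are only two nodes, so $|S|\ge2$ and $J\ne\emptyset$ cannot both hold.
* **$F_4$.** Necessarily $S=\{1,4\}$. Then $J$ has type $B_2$, so $*$ is trivial. But $1'=2\neq3=4'$, contradicting (13).
* **$E_8$.** The diagram is the chain $1,3,4,5,6,7,8$, with $2$ attached to $4$. So $S\subset\{1,2,8\}$.
  * If $2\in S$, then $J$ is a chain and $2'=4$ is an interior node of it. For any other $t\in S$, the node $t'$ is an end of $J$. This contradicts (13).
  * If $S=\{1,8\}$, then $J$ has type $D_6$, so $*$ is trivial. But $1'=3\ne7=8'$, again contradicting (13).

This proves the proposition. ∎

## 6. Proofs of Theorem B and Corollary C

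### Proof of Theorem B

Let $U$ be a quadrature-free formula, and put $R=AU$. Write $d=d_x+d_y$ for the exterior derivative on $\mathcal J_x\times\mathcal J_y$. Let $D_x$ and $D_y$ act on forms as Lie derivatives. They commute with each other and with $d_x$ and $d_y$.

Lemma 2 gives an $N$-valued function $M$ with $M^{-1}D_xM=\Lambda=\sum e^{R_i}e_i$. By Proposition 6, all values of $\Lambda$ are rigid. Apply Proposition 5, treating the coordinates of $\mathcal J_y$ as parameters. We get $M^{-1}d_xM=\Lambda\omega$ with $\omega(D_x)=1$. By Lemma 2, the degree one part of this identity is

$$-d_xD_yU_i=e^{R_i}\omega. \tag{14}$$

Applying $D_x$ and using the Toda equation gives

$$d_xR_i=(D_xR_i)\,\omega+D_x\omega. \tag{15}$$

*The form $\omega$ does not depend on the point of $\mathcal J_y$.* By (14),

$$d_xD_yR_i=-\sum_ja_{ij}e^{R_j}\omega=(D_xD_yR_i)\,\omega.$$

Apply $D_y$ to (15) and subtract this identity. The result is $(D_xR_i)D_y\omega+D_xD_y\omega=0$. So the form $\eta=e^{R_1}D_y\omega$ satisfies $D_x\eta=0$.

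Write $\eta$ as a finite sum $c\,dx+\sum c_{\nu,l}\,dp_\nu^{(l)}$. If $l$ were maximal with $c_{\nu,l}\not\equiv0$ for some $\nu$, then the coefficient of $dp_\nu^{(l+1)}$ in $D_x\eta$ would be $c_{\nu,l}$, a contradiction. So all $c_{\nu,l}$ vanish. Also $c=\eta(D_x)=e^{R_1}D_y(\omega(D_x))=0$. Hence $D_y\omega=0$.

A function killed by $D_y$ is independent of the coordinates of $\mathcal J_y$. Indeed, looking at the highest $q$-derivative present shows that it contains no $q_\mu^{(l)}$, and then its partial derivative in $y$ vanishes. So $\omega$ is a form on $\mathcal J_x$.

*Construction of $X$.* Let $X$ be the function $-D_yU_1$ with the coordinates of $\mathcal J_y$ frozen at the base point. By (14), $dX$ is a nowhere vanishing multiple of $\omega$. Since $\omega(D_x)=1$, this means

$$dX=(D_xX)\,\omega,\qquad D_xX\ne0.$$

Applying $D_x$ gives $D_x\omega\equiv d\log D_xX$ modulo $dX$. By (15), $d_x(R_i-\log D_xX)$ is therefore a multiple of $dX$.

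*Conclusion.* The system (T) is symmetric in $x$ and $y$. So there is also a function $Y$ on $\mathcal J_y$, with $D_yY\ne0$, such that $d_y(R_i-\log D_yY)$ is a multiple of $dY$. It follows that the differential of $R_i-\log(D_xX\cdot D_yY)$ lies in the span of $dX$ and $dY$. Since $(X,Y)$ is a submersion,

$$R_i-\log(D_xX\cdot D_yY)=\rho_i^0(X,Y)$$

for holomorphic germs $\rho_i^0$. Substituting this into $D_xD_yR_i=-\sum_ja_{ij}e^{R_j}$ gives $\partial_X\partial_Y\rho^0_i=-\sum_ja_{ij}e^{\rho_j^0}$. So $\rho^0$ is a solution of (T). ∎

### Proof of Corollary C

Let $\Theta$ be the holomorphic map that sends a $(K+k)$-jet of $p$ at $x_0$, together with a point $\zeta_0\in\Omega_2$, to the $K$-jet at $x_0$ of $U(x,p(x),\dots,p^{(k)}(x);\zeta_0)$.

Suppose $\zeta_0=\zeta(y_0)$ for some $\zeta\in\mathcal G$. Then $U(x,p,\dots,p^{(k)};\zeta(y))$ is a quadrature-free formula with no functions $q$, at any base jet of $p$ in its domain. By Theorem B, the map $\Theta(\cdot,\zeta_0)$ is locally a function of the $K+2$ quantities $X,D_xX,\dots,D_x^{K+1}X$.

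So at every point with such a $\zeta_0$, the rank of $\Theta$ is at most $K+2+m$. Since $r\ge2$ and $K>m$, this is less than $r(K+1)$. All the jets in question are therefore critical values of $\Theta$. By Sard's theorem they form a null set. ∎

**Remark.** Theorem B also holds for real $C^\infty$ formulas. Analyticity was used only to cancel $\kappa$ in the proof of Proposition 5. In the smooth case, run that proof near the points where either all $\xi_l$ vanish identically or the locally highest nonzero $\xi_k$ has no zero. These points form an open dense set. The conclusion that each $\xi_l$ is a multiple of $\Lambda$ then extends by continuity.
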